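# The decorated Hopf link from a one-box recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Morton–Lukac formula for the Homfly polynomial of the Hopf link decorated by two arbitrary partitions. The Hopf link invariants form a symmetric matrix satisfying a recurrence that adds one box to a partition. The proposed formula has the same two properties, and such a matrix is unique up to a scalar. The only skein computation is one crossing change on an undecorated meridian.

## 1. The theorem

We follow the conventions of [ML]. Work over $K=\mathbb Q(v,s)$, and put
$$q=s^2,\qquad z=s-s^{-1},\qquad \delta=(v^{-1}-v)/z.$$
In the framed Homfly skein, a positive crossing minus a negative crossing equals $z$ times the smoothing. A positive curl contributes a factor $v^{-1}$ and a trivial circle a factor $\delta$. The empty diagram has value $1$.

The skein of upward $n$-string tangles is the Hecke algebra $H_n$, whose braid generators satisfy $(\sigma_i-s)(\sigma_i+s^{-1})=0$. For $\lambda\vdash n$, let $y_\lambda\in H_n$ be the Gyoja–Aiston idempotent, and let $Q_\lambda$ be its closure in the skein of the annulus. Write $\langle X,Y\rangle$ for the value of the positive Hopf link with its zero-framed components decorated by $X$ and $Y$. Put
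$$\langle\lambda,\mu\rangle=\langle Q_\lambda,Q_\mu\rangle,\qquad \langle\lambda\rangle=\langle\lambda,\emptyset\rangle .$$

The cell $x$ in row $i$ and column $j$ has content $c(x)=j-i$. A sum over $\nu=\mu+\square$ runs over the partitions $\nu$ obtained from $\mu$ by adding one cell, denoted $\nu/\mu$.

For a series $F=1+\sum_{k\ge1}f_kt^k$, let $s_\mu[F]$ be the image of the Schur function $s_\mu$ under the ring homomorphism sending each elementary symmetric function $e_k$ to $f_k$. Define
$$F_\emptyset(t)=\prod_{i\ge0}\frac{1+vs^{2i+1}t}{1+v^{-1}s^{2i+1}t},\qquad
F_\lambda(t)=F_\emptyset(t)\prod_{x\in\lambda}\frac{1+v^{-1}s^{2c(x)+1}t}{1+v^{-1}s^{2c(x)-1}t}.\tag{1}$$
The infinite product means the unique series with constant term $1$ such that
$$(1+v^{-1}st)\,F_\emptyset(t)=(1+vst)\,F_\emptyset(qt).\tag{2}$$
Its coefficients satisfy $(q^{k+1}-1)f_{k+1}=s(v^{-1}-vq^k)f_k$, so they lie in $\mathbb Q(s)[v^{\pm1}]$.

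Write $\lambda=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ in Frobenius notation. The product over cells in (1) telescopes along each row. It also telescopes along each diagonal hook, whose contents are $-b_i,\dots,a_i$. Thus
$$\frac{F_\lambda(t)}{F_\emptyset(t)}
=\prod_{j=1}^{l(\lambda)}\frac{1+v^{-1}s^{2\lambda_j-2j+1}t}{1+v^{-1}s^{-2j+1}t}
=\prod_{i=1}^{d}\frac{1+v^{-1}s^{2a_i+1}t}{1+v^{-1}s^{-2b_i-1}t}.\tag{3}$$

**Theorem (Morton–Lukac).** Let $\lambda,\mu$ be any partitions.

**(a)** We have $\langle\lambda\rangle=s_\lambda[F_\emptyset]\neq0$ and $\langle\lambda,\mu\rangle=\langle\lambda\rangle\,s_\mu[F_\lambda]$.

**(b)** The series $E_\lambda(t)=\langle\lambda\rangle^{-1}\sum_{k\ge0}\langle\lambda,(1^k)\rangle t^k$ equals $F_\lambda(t)$. In particular, $E_\lambda/E_\emptyset$ is given by either product in (3).

**(c)** If $\lambda$ and $\mu$ have at most $N$ parts, then
$$\langle\lambda,\mu\rangle\big|_{v=s^{-N}}=s^{(1-N)(|\lambda|+|\mu|)}\frac{\Delta_{\lambda\mu}}{\Delta_{\emptyset\emptyset}},\qquad
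\Delta_{\lambda\mu}=\det\bigl(q^{(\lambda_i+N-i)(\mu_j+N-j)}\bigr)_{i,j=1}^N .$$

This contains the main theorem of [ML] (Theorem 4.5), together with its Lemma 2.1 and Theorems 4.2 and 4.4.

## 2. Earlier proofs and what is new

I know three established routes to the theorem.

1. **The original proof [ML].** It uses Lukac's theorem [L] that the $Q_\lambda$ are Schur functions in the annulus skein, together with the framing factors and the decorated unknot values. It computes the column–row Hopf link, derives a generating function identity, and passes from columns to general partitions through the specialisations $v=s^{-N}$.

2. **Decorated meridians.** Morton [Mo] expresses a meridian decorated by a complete symmetric function or power sum of any degree in terms of Murphy operators. Their eigenvalues and Lukac's theorem then give the result, as remarked in [ML]. See [MS] for later developments. The final deduction is short, and the work lies in those two skein theorems.

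3. **Quantum groups.** The $sl(N)$ Hopf link invariant is a quantum dimension times a character value; see [BK, §3.3]. This route needs the ribbon structure on $U_q(sl_N)$-modules and the identification of the decoration $Q_\lambda$ with an irreducible module.

**What is new** is a proof by the following characterisation. Put
$$\varepsilon_\lambda=\delta+zv^{-1}\sum_{x\in\lambda}q^{c(x)}.$$
Call a matrix $(A_{\lambda\mu})$ over $K$, indexed by all partitions, *admissible* if it is symmetric and
$$\sum_{\nu=\mu+\square}A_{\lambda\nu}=\varepsilon_\lambda A_{\lambda\mu}\qquad\text{for all }\lambda,\mu.\tag{R}$$

> There is exactly one admissible matrix with $A_{\emptyset\emptyset}=1$.

Each route above computes the effect of meridians carrying arbitrarily many strings. The characterisation shows that one string is enough. Our proof therefore needs neither Lukac's theorem nor the decorated-meridian formula. It also dispenses with quantum groups, framing factors and prior knowledge of the unknot values.

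**Credit for ideas.** Identity (5) below is the elementary first case of [Mo], and we reprove it. Separating skein elements by meridian eigenvalues is an idea used in [L]. The interplay of symmetry and Pieri rules is familiar from Koornwinder's duality for Macdonald polynomials [Mac, VI.6]. Other skein recursions, arising from holomorphic curves, have been used for the unknot by Ekholm–Shende and for the Hopf link by Ekholm–Longhi–Nakamura. These attributions are from memory, and the claim of novelty is to the best of my knowledge.

## 3. The facts we quote

We use two standard pieces of algebra. Neither concerns links.

**Schur functions** [Mac, I.3 and I.5]. We have $e_1s_\mu=\sum_{\nu=\mu+\square}s_\nu$ and $s_{(1^k)}=e_k$. For $l(\mu)\le N$, the bialternant formula is
$$s_\mu\Bigl[\prod_{i=1}^N(1+x_it)\Bigr]=\frac{\det(x_i^{\mu_j+N-j})}{\det(x_i^{N-j})}.$$

**Young's seminormal form** [R]. We have $H_n\cong\bigoplus_{\nu\vdash n}\operatorname{End}(V^\nu)$, where $V^\nu$ has a basis indexed by the standard tableaux of shape $\nu$, with the following properties.

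- The tableaux with $n$ in the cell $\nu/\mu$ span an $H_{n-1}$-submodule isomorphic to $V^\mu$.
- The Murphy braid $L_j=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1}$, with $L_1=1$, multiplies each basis vector by $q^{c(x)}$, where $x$ is the cell containing $j$.

The same statements hold for $\mathbb QS_n$, with $\sum_{i<j}(i\ j)$ in place of $L_j$ and $c(x)$ in place of $q^{c(x)}$.

The element $y_\lambda$ is the $q$-Young symmetriser of [G, AM]. We use only that it is a primitive idempotent of shape $\lambda$: it has rank one on $V^\lambda$ and is zero on the other $V^\nu$.

## 4. The proof

### Both sides are admissible

**Lemma 1.** *The matrix $\langle\lambda,\mu\rangle$ is admissible.*

*Proof.* It is symmetric because an isotopy exchanges the components of the Hopf link.

The closure map $h\mapsto\widehat h$ is linear and satisfies $\widehat{ab}=\widehat{ba}$. On each matrix block of $H_n$ it therefore factors through the trace, so $\widehat h=\sum_\nu\operatorname{tr}(h|V^\nu)\,Q_\nu$. Apply this to $y_\mu$ with one straight string added. By the restriction rule in §3,
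$$Q_\square Q_\mu=\sum_{\nu=\mu+\square}Q_\nu,\tag{4}$$
where $Q_\square$ is the core curve of the annulus.

Let $T_n\in H_n$ consist of $n$ straight strings encircled by one positively linking loop, so that $T_0=\delta$. Apply the skein relation at a crossing of the loop with the last string. Switching the crossing frees that string from the loop. Smoothing it gives $L_n$ with one positive curl. Hence $T_n=T_{n-1}\otimes1+zv^{-1}L_n$, and so
$$T_n=\delta+zv^{-1}(L_1+\dots+L_n).\tag{5}$$
Thus $T_n$ acts on $V^\lambda$ as the scalar $\varepsilon_\lambda$, and $T_ny_\lambda=\varepsilon_\lambda y_\lambda$ for $\lambda\vdash n$.

A parallel copy of the second component of the Hopf link is a meridian of the first. Therefore
$$\sum_{\nu=\mu+\square}\langle\lambda,\nu\rangle
=\langle Q_\lambda,Q_\square Q_\mu\rangle
=\langle\widehat{T_ny_\lambda},Q_\mu\rangle
=\varepsilon_\lambda\langle\lambda,\mu\rangle.\qquad\blacksquare$$

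**Lemma 2.** *The matrix $W_{\lambda\mu}=s_\lambda[F_\emptyset]\,s_\mu[F_\lambda]$ is admissible.*

*Proof.* The coefficient of $t$ in $F_\lambda$ is $\varepsilon_\lambda$. So (R) follows from $e_1s_\mu=\sum_{\nu=\mu+\square}s_\nu$.

For symmetry, set $v=s^{-N}$ with $N\ge l(\lambda),l(\mu)$. Then $F_\emptyset=\prod_{j=1}^N(1+s^{N-2j+1}t)$, since this polynomial satisfies (2). The row product in (3) gives
$$F_\lambda=\prod_{j=1}^N\bigl(1+s^{1-N}q^{\lambda_j+N-j}t\bigr).$$
Transposing the determinant shows that $\Delta$ is symmetric in its two indices. By the bialternant formula,
$$W_{\lambda\mu}\big|_{v=s^{-N}}
=s^{(1-N)|\lambda|}\frac{\Delta_{\emptyset\lambda}}{\Delta_{\emptyset\emptyset}}\cdot
s^{(1-N)|\mu|}\frac{\Delta_{\lambda\mu}}{\Delta_{\lambda\emptyset}}
=s^{(1-N)(|\lambda|+|\mu|)}\frac{\Delta_{\lambda\mu}}{\Delta_{\emptyset\emptyset}}.\tag{6}$$
The denominators are Vandermonde determinants in distinct powers of $q$, so they are nonzero. The last expression is symmetric in $\lambda$ and $\mu$. Hence $W_{\lambda\mu}-W_{\mu\lambda}\in\mathbb Q(s)[v^{\pm1}]$ vanishes at infinitely many values of $v$, and is zero. $\blacksquare$

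### Uniqueness

The next lemma is the key step.

**Lemma 3.** *If $A$ is admissible and its row indexed by $\emptyset$ is zero, then $A=0$.*

*Proof.* Define an operator on $K$-valued functions of partitions by $(Uf)(\mu)=\sum_{\nu=\mu+\square}f(\nu)$. Then (R) says that each row $A_\lambda$ satisfies $UA_\lambda=\varepsilon_\lambda A_\lambda$.

Suppose $A_\lambda=0$. By symmetry and (R),
$$\sum_{\nu=\lambda+\square}A_{\nu\mu}=\varepsilon_\mu A_{\lambda\mu}=0\qquad\text{for every }\mu.$$
So the rows $A_\nu$ with $\nu=\lambda+\square$ sum to zero. The scalars $\varepsilon_\nu=\varepsilon_\lambda+zv^{-1}q^{c(\nu/\lambda)}$ are distinct, because the cells that can be added to $\lambda$ lie on different diagonals. Eigenspaces of $U$ for distinct eigenvalues are independent, so each of these rows is zero. Every partition is reached from $\emptyset$ by adding cells, so $A=0$. $\blacksquare$

If one quotes the classical unknot formula $\langle\mu\rangle=s_\mu[F_\emptyset]$, which [ML] takes from earlier work, then Lemmas 1–3 already give $\langle\lambda,\mu\rangle=W_{\lambda\mu}$. The last lemma makes that citation unnecessary.

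**Lemma 4.** *If $A$ is admissible and $A_{\emptyset\emptyset}=0$, then its row indexed by $\emptyset$ is zero.*

*Proof.* Put $u_\nu=A_{\emptyset\nu}$. Symmetry and (R) give $A_{\square\nu}=A_{\nu\square}=\varepsilon_\nu u_\nu$. Assume inductively that $u_\mu=0$ for all $\mu\vdash n-1$. For each such $\mu$, relation (R) in rows $\emptyset$ and $\square$ says that the sums of $u_\nu$ and of $\varepsilon_\nu u_\nu$ over $\nu=\mu+\square$ vanish. Equivalently,
$$\sum_{\nu=\mu+\square}u_\nu=0,\qquad
\sum_{\nu=\mu+\square}\frac{q^{c(\nu/\mu)}-1}{q-1}\,u_\nu=0\qquad(\mu\vdash n-1).\tag{7}$$
We claim that this linear system has full column rank. Its coefficients lie in $\mathbb Z[q^{\pm1}]$, and a minor that is nonzero at $q=1$ is nonzero. So it suffices to prove the claim at $q=1$, where the fraction becomes $c(\nu/\mu)$.

Let $(r_\nu)$ be a rational solution at $q=1$. Form the class function $f=\sum_{\nu\vdash n}r_\nu\chi^\nu$, where the $\chi^\nu$ are the irreducible characters of $S_n$. For $g\in S_{n-1}$, the seminormal form gives
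$$f(g)=\sum_{\mu}\chi^\mu(g)\sum_{\nu=\mu+\square}r_\nu=0,\qquad
\sum_{i<n}f\bigl(g\,(i\ n)\bigr)=\sum_\mu\chi^\mu(g)\sum_{\nu=\mu+\square}c(\nu/\mu)\,r_\nu=0.$$

We show that $f(w)=0$ by induction on the length $k$ of a shortest cycle of $w$. After conjugating, we may assume that this cycle contains $n$. If $k=1$, the first identity applies. If $k>1$, delete $n$ from its cycle to get $g\in S_{n-1}$. The permutation $g\,(i\ n)$ is obtained from $g$ by inserting $n$ after $i$ in its cycle. The $k-1$ insertions into the shortened cycle give conjugates of $w$. Every other insertion leaves a cycle of length $k-1$, so contributes zero by induction. The second identity now reads $(k-1)f(w)=0$.

Thus $f=0$, and all $r_\nu$ vanish by independence of characters. This proves the claim, so $u_\nu=0$ for all $\nu\vdash n$. $\blacksquare$

### Proof of the theorem

By Lemmas 1 and 2, the matrix $A_{\lambda\mu}=\langle\lambda,\mu\rangle-W_{\lambda\mu}$ is admissible, and $A_{\emptyset\emptyset}=1-1=0$. Lemmas 4 and 3 give $A=0$, that is,
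$$\boxed{\ \langle\lambda,\mu\rangle=s_\lambda[F_\emptyset]\;s_\mu[F_\lambda]\ }$$
for all partitions $\lambda,\mu$, with $v$ and $s$ independent variables.

Part (c) is now (6). Taking $\mu=\emptyset$ gives $\langle\lambda\rangle=s_\lambda[F_\emptyset]$, which is nonzero by (6) because $\Delta_{\lambda\emptyset}\ne0$. This proves (a). Taking $\mu=(1^k)$ shows that $\langle\lambda,(1^k)\rangle/\langle\lambda\rangle$ is the coefficient of $t^k$ in $F_\lambda$, which proves (b). $\blacksquare$
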